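\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\hf}{\tfrac12}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}

\title[The Error in the Laplace Transform for the Circle Problem]{The Exact
Order of the Error in the Laplace Transform of the Second Moment in the Gauss
Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

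\begin{document}

\begin{abstract}
Let $P_2(t)$ be the lattice point discrepancy of the circle of radius $\sqrt t$.
Hulse, Kuan, Lowry-Duda, and Walker proved that
$\int_0^\infty P_2(t)^2e^{-t/X}\,dt=CX^{3/2}-X+O(X^{1/2+\epsilon})$.
We show that the error term lies between $0.015X^{1/2}$ and $0.021X^{1/2}$ for
all large $X$, and we give an explicit formula for it, accurate to $O(1)$, in
terms of Maass forms and zeros of the zeta function.

The bound $O(X^{1/2})$ persists for Riesz means of any order greater than $2$,
and a power saving persists for every positive order. We also lower the error
in the corresponding formula for the divisor problem from
$O(X^{2/3+\epsilon})$ to the optimal $O(X^{1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

Gauss observed that the number $S_2(t)$ of integer points in a disc of radius
$\sqrt t$ differs from the area by at most a multiple of the perimeter. The
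circle problem asks for the true size of the difference
\[
  P_2(t):=S_2(t)-\pi t=\sum_{0\le n\le t}r_2(n)-\pi t,
\]
where $r_2(n)$ counts representations of $n$ by two squares. The expected order
$t^{1/4}$ is known in mean square. Let $\chi=(\frac{-4}{\cdot})$, let
$\zeta_K(s)=\zeta(s)L(s,\chi)$, and put
\[
  \cR(s):=\sum_{n\ge1}\frac{r_2(n)^2}{n^s}
  =\frac{16\,\zeta_K(s)^2}{(1+2^{-s})\zeta(2s)}.
\]
Then
\begin{equation}\label{eq:sharp}
  \int_0^XP_2(t)^2\,dt=\frac{\cR(\frac32)}{3\pi^2}X^{\frac32}+O(X^{1+\epsilon}),
\end{equation}
and $X^\epsilon$ has been replaced by successively smaller logarithmic factors
by K\'atai~\cite{Katai}, Nowak~\cite{Nowak}, and Lau and Tsang~\cite{LT09}.

A second main term becomes visible after exponential smoothing. Define $\cE(X)$
by
\[
  \int_0^\infty P_2(t)^2e^{-t/X}\,dt
  =\frac{\cR(\frac32)}{4}\Big(\frac X\pi\Big)^{\frac32}-X+\cE(X).
\]
Ivi\'c proved $\cE(X)\ll X^{5/6+\epsilon}$ in~\cite{Ivic96} and
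$\cE(X)\ll X^{2/3+\epsilon}$ in~\cite{Ivic01}. The main theorem of Hulse, Kuan,
Lowry-Duda, and Walker~\cite{HKLW} is the bound $\cE(X)\ll X^{1/2+\epsilon}$.
Under the Riemann Hypothesis they isolate the terms of size $X^{1/2}$, with
remainder $O(X^{1/4+\epsilon})$, and they remark that a logarithmic saving in
the remainder should be attainable unconditionally
\cite[Theorem~6.2 and Remark~6.3]{HKLW}.

Our first theorem determines the order and the sign of $\cE(X)$ for every
large $X$.

\begin{theorem}\label{thm:main}
Let $B=\frac3{64}\pi^{-7/2}\cR(\frac52)=0.0181\ldots$. There is a non-constant,
real, uniformly almost periodic function $\Psi$ of mean zero, with
$\sup|\Psi|<0.0022$, such that
\[
  \cE(X)=\big(B+\Psi(\log X)\big)X^{\frac12}+\cE^*(X),
  \qquad \cE^*(X)=o(X^{\frac12}).
\]
In particular, $\cE(X)/X^{1/2}$ has no limit, and for all sufficiently large $X$,
\[
  0.015\,X^{\frac12}<\cE(X)<0.021\,X^{\frac12}.
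\]
\end{theorem}

The numerical bound for $\Psi$ uses the rigorously computed bottom of the even
spectrum of $\Gamma_0(2)$. The remainder $\cE^*$ is governed by the non-trivial
zeros $\rho$ of $\zeta$. Set
\[
  k(s):=\frac{(1-s)(12+2^{s+1}-4^s)\,\zeta(3-2s)}
  {12\,(2+2^s)\,\zeta(2-2s)\,\Gamma(1-s)\cos\pi s}.
\]

\begin{theorem}\label{thm:zeros}
With the zeros summed along a suitable sequence of heights,
\[
  \cE^*(X)=\sum_\rho\Res_{s=\rho/2}k(s)\cR(s)X^s+O(1).
\]
Let $\beta$ be the supremum of the real parts of the poles of $\cR$ in
$0<\Re s<\frac12$. Then
\[
  \cE^*(X)\ll X^\beta(\log X)^{O(\log\log\log X)}.
\]
If $\cR$ has a pole of order $m$ at a point $s_0$ of this strip, then
$\cE^*(X)=\Omega_\pm(X^{\Re s_0}\log^{m-1}X)$. Unconditionally,
$\cE^*(X)=\Omega_\pm(X^{1/4})$.
\end{theorem}

Note that $\frac14\le\beta\le\frac12\sup\Re\rho$. The zero-free half-plane
$\Re s>\frac78$ of the recent preprint~\cite{OpenAI} gives
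$\beta\le\frac7{16}$. The Riemann Hypothesis, a proof of which has been
announced in~\cite{Alpoge}, gives $\beta=\frac14$. We use neither result. If the
Riemann Hypothesis is granted, then~\cite{HKLW} yields the shape of the
expansion in Theorem~\ref{thm:main}, with $\cE^*(X)\ll X^{1/4+\epsilon}$. The
two-sided bound for $\cE(X)$, Theorem~\ref{thm:zeros}, and the next two theorems
go beyond~\cite{HKLW} in that case as well.

Far less smoothing than the Laplace transform provides is actually needed. For
$\kappa\ge0$ define $Q_\kappa(X)$ by
\[
  \int_0^XP_2(t)^2\Big(1-\frac tX\Big)^\kappa dt
  =\frac{\Gamma(\kappa+1)\cR(\frac32)}{4\,\Gamma(\kappa+\frac52)}
  \Big(\frac X\pi\Big)^{\frac32}-\frac X{\kappa+1}+Q_\kappa(X).
\]
Since $\Gamma(\kappa+1)\cE(X)=\int_0^\infty Q_\kappa(Xu)u^\kappa e^{-u}\,du$, a
bound for $Q_\kappa$ by a power of $X$ implies the same bound for $\cE$.

\begin{theorem}\label{thm:riesz}
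\leavevmode
\begin{enumerate}
\item We have $Q_\kappa(X)\ll_\kappa X^{1/2}$ for $\kappa>2$, and
$Q_\kappa(X)\ll_{\kappa,\epsilon}X^{1-\kappa/4+\epsilon}$ for $0<\kappa\le2$.
\item The ratio $Q_\kappa(X)/X^{1/2}$ is unbounded as $X\to\infty$ for
$0<\kappa<\frac32$. It is unbounded for $0<\kappa\le2$ if the distinct spectral
parameters of the even Maass newforms of levels $1$ and $2$ are linearly
independent over $\mathbb Q$.
\item The ratio $Q_0(X)/X$ is unbounded as $X\to\infty$.
\end{enumerate}
\end{theorem}

So the secondary term dominates the error exactly when $\kappa>0$. For the
divisor problem, secondary terms in the case $\kappa=1$ were found by Lau and
Tsang~\cite{LT95}, with a logarithmic saving.

The authors of~\cite{HKLW} ask whether their methods extend to the divisor
problem. Let $\Delta(t)=\sum_{n\le t}d(n)-t(\log t+2\gamma_0-1)-\frac14$, where
$\gamma_0$ is Euler's constant. Ivi\'c~\cite{Ivic96} found a constant
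$C_\Delta$ and a quadratic polynomial $p$ such that
\begin{equation}\label{eq:ivic}
  \int_0^\infty\Delta(t)^2e^{-t/X}\,dt
  =C_\Delta X^{\frac32}+Xp(\log X)+\cE_\Delta(X),
  \qquad \cE_\Delta(X)\ll X^{\frac23+\epsilon},
\end{equation}
and he expected the exponent $\frac12$ (see~\cite[\S2]{Ivic01}).

\begin{theorem}\label{thm:divisor}
There is a non-constant uniformly almost periodic function $\Psi_\Delta$ such
that
\[
  \cE_\Delta(X)=\Psi_\Delta(\log X)X^{\frac12}+o(X^{\frac12}).
\]
The last term is $O_\epsilon(X^{1/4+\epsilon})$ for every $\epsilon>0$ if and
only if the Riemann Hypothesis holds.
\end{theorem}

We follow~\cite{HKLW} in reducing the second moment to shifted convolutions of
$r_2$, expanding these spectrally, and continuing the continuous spectrum by
means of residual terms. Our main addition is to show that the weights of the
Maass forms in this expansion are \emph{positive}. Their total mass can then be
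read off, with an explicit constant, from the first term of the series
$\sum r_2(n)r_2(n+1)(n+1)^{-s}$. The use of non-negative central values in
spectral moments is familiar from~\cite{CI,IvicHecke}. An expansion over Maass
forms for the Laplace transform of $|\zeta(\frac12+it)|^4$ was given by
Ivi\'c~\cite{IvicFourth}.

\section*{Directions for Further Research}

Two natural statements are not proved here. The threshold for the bound
$Q_\kappa(X)\ll X^{1/2}$ should be $\kappa=2$, but unconditionally we only place
it in $[\frac32,2]$. One also expects $\cE^*(X)\ll X^{1/4}$. By
Theorem~\ref{thm:zeros}, this bound and the Riemann Hypothesis for $\zeta_K$
would together imply that every zero of $\zeta$ is simple.

\section{Decomposition of $D(s)$}

We work with the Mellin transform
\[
  D(s):=\int_1^\infty P_2(t)^2t^{-s}\,dt,
\]
which converges for $\Re s>\frac32$ by~\eqref{eq:sharp}. As in~\cite{HKLW}, set
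\[
  D_2(s;h):=\sum_{n\ge0}\frac{r_2(n)r_2(n+h)}{(n+h)^s},
  \qquad Z(s):=\sum_{h\ge1}D_2(s;h).
\]
We write $s=\sigma+i\tau$ throughout.

\begin{proposition}\label{prop:decomp}
For $\sigma>3$,
\[
  D(s)=\frac{1+\cR(s-1)+2Z(s-1)}{s-1}
  -2\pi\frac{1+4\zeta_K(s-2)}{s-2}+\frac{\pi^2}{s-3}.
\]
\end{proposition}

\begin{proof}
Expand $P_2(t)^2=S_2(t)^2-2\pi tS_2(t)+\pi^2t^2$, write $S_2(t)^2$ as the sum of
$r_2(m)r_2(n)$ over $\max(m,n)\le t$, and integrate termwise. The middle term
uses $\sum_{n\ge1}r_2(n)n^{-s}=4\zeta_K(s)$.
\end{proof}

\section{Spectral Expansion of $D_2(s;h)$}

In this section we derive a form of~\cite[Theorem~3.3]{HKLW} on the theta group.
There are only two cusps, and the continuous spectrum can be evaluated
completely. For the spectral theory used here, see~\cite{Iwaniec}.

\subsection{The Theta Group}

For $z=x+iy$ let
\[
  \vartheta(z)=\sum_{n\ge0}r_2(n)e^{\pi inz},\qquad V(z)=y|\vartheta(z)|^2.
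\]
The function $V$ is invariant under the group $\Gamma_\theta$ generated by
$z\mapsto z+2$ and $z\mapsto-1/z$. The cusps $\infty$ and $1$ have widths $2$
and $1$, and
\begin{equation}\label{eq:cusp1}
  V(1-1/z)=y\Big|\sum_{n\text{ odd}}r_2(n)e^{\pi inz/2}\Big|^2.
\end{equation}
The map $z\mapsto z':=(z+1)/2$ conjugates $\Gamma_\theta$ to $\Gamma_0(2)$.

Let $f$ run over the Hecke--Maass newforms of levels $1$ and $2$, with Hecke
eigenvalues $\lambda_f(n)$ and types $s_f=\frac12+it_f$. We may take $t_f>0$
by~\cite{Huxley}. The cuspidal space of $\Gamma_\theta$ is the orthogonal sum of
the spaces spanned by $f(z')$ in level $2$, and by $f(z')$ and $f(z)$ in
level $1$. Let $V_f$ be the projection of $V$ to the space attached to $f$. Like
$V$, it is real and even in $x$, so
\[
  V_f(z)=\sum_{h\ne0}a_f(|h|)\sqrt y\,K_{it_f}(\pi|h|y)e^{\pi ihx}
\]
with $a_f(h)$ real. From now on we consider only those $f$ with $V_f\neq0$. All
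of them are even.

Let $\tau_w(h)=\sum_{ad=h}(a/d)^{w-1/2}$. If $\lambda=\tau_w$, or if
$\lambda=\lambda_f$ with $f$ of level $1$, put $b=\sqrt2\lambda(2)$ and
\[
  \lambda^\sharp(h)=(-1)^{h+1}\lambda(h)+\frac{b+1}{\sqrt2}\lambda(h/2),
\]
where $\lambda(h/2)=0$ for odd $h$. Then $\lambda^\sharp(h)=\lambda(h)$ and
$\sqrt2\lambda^\sharp(2h)=\lambda(h)$ for odd $h$, and
\begin{equation}\label{eq:sharpseries}
  \sum_{h\ge1}\frac{\lambda^\sharp(h)}{h^v}
  =\Big(1+\frac{1-b}2q+q^2\Big)\sum_{h\ge1}\frac{\lambda(h)}{h^v},
  \qquad q=2^{\frac12-v}.
\end{equation}
For $\lambda=\tau_w$ we have $b=b_w:=2^w+2^{1-w}$, and we call this series
$L_w(v)$.

\subsection{The Expansion}

Define
\[
  \omega(w)=\frac{32\sqrt2\,\zeta_K(w)\zeta_K(1-w)}{(b_w+3)\zeta(2w)\zeta(2-2w)},
  \qquad G(s,w)=\frac{\Gamma(s-w)\Gamma(s+w-1)}{\Gamma(s)^2}.
\]
Here $b_w+3=(1+2^w)(1+2^{1-w})$. So $\omega\ge0$ on $\Re w=\frac12$, with a
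double zero at $w=\frac12$. The fourth moment bounds for $\zeta$ and
$L(\cdot,\chi)$, convexity, and the classical zero-free region give
\begin{equation}\label{eq:omega}
  \int_{-T}^T\omega(\hf+it)\,dt\ll T^{1+\epsilon},\qquad
  \omega(w)\ll|w|^{1+\epsilon}\quad
  \Big(|\Re w-\hf|\le\frac c{\log(|\Im w|+3)}\Big)
\end{equation}
for some $c>0$, and $\omega$ is holomorphic in the latter region.

\begin{proposition}\label{prop:spectral}
For $\sigma>2$ and $h\ge1$,
\begin{equation}\label{eq:spectral}
\begin{split}
  \frac{h^{s-\frac12}}{\sqrt2\,\pi}D_2(s;h)
  &=\frac{4\sqrt2}\pi\tau_1^\sharp(h)G(s,1)+\sum_fa_f(h)G(s,s_f)\\
  &\quad+\frac1{4\pi i}\int_{(1/2)}\omega(w)\tau_w^\sharp(h)G(s,w)\,dw,
\end{split}
\end{equation}
with absolute convergence.
\end{proposition}

\begin{proof}
Let $E_\infty$ and $E_1$ be the Eisenstein series of $\Gamma_\theta$, with
scattering matrix $(\varphi_{\fa\mathfrak b})$, and let $E$ be that of
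$\mathrm{SL}_2(\mathbb Z)$. Comparing growth at the cusps gives
\begin{equation}\label{eq:old}
  E(z,w)=2^wE_\infty(z,w)+E_1(z,w),\qquad E(z',w)=E_\infty(z,w)+2^wE_1(z,w).
\end{equation}

We regularize $V$ in the spirit of Zagier~\cite{Zagier}. Take a smooth $\psi$
with $\psi(y)=0$ for $y\le2$ and $\psi(y)=y$ for $y\ge3$. The function
$\Phi(w)=2^w\int_0^\infty\psi(y)y^{-w-1}dy$ continues to $\mathbb C$ and decays
rapidly in vertical strips. Its only pole is at $w=1$, with residue $2$. Put
\[
  E_\psi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_\theta}\psi(\Im\gamma z)
  =\frac1{2\pi i}\int_{(2)}\Phi(w)E_\infty(z,w)\,dw.
\]
Then $V-E_\psi$ decays exponentially at both cusps. Unfolding for $\Re w>1$ and
using~\eqref{eq:cusp1}, we find
\[
  \int_{\Gamma_\theta\backslash\mathcal H}(V-E_\psi)E_\fa(\cdot,w)\,d\mu
  =I_\fa(w)-\delta_{\fa\infty}\Phi(1-w)-\varphi_{\infty\fa}(w)\Phi(w),
\]
where $d\mu=y^{-2}dx\,dy$ and
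\[
  I_\infty(w)=2^{1-2w}\pi^{-w}\Gamma(w)\cR(w),\qquad
  I_1(w)=(1-2^{-w})\pi^{-w}\Gamma(w)\cR(w).
\]
By the functional equation of the Eisenstein series, the terms containing $\Phi$
contribute $-\frac1{2\pi i}\int_{(1/2)}\Phi(w)E_\infty(z,w)\,dw$ to the spectral
expansion of $V-E_\psi$. Adding $E_\psi$ back gives
\[
  V=\text{const}+\Res_{w=1}\Phi(w)E_\infty(\cdot,w)+\sum_fV_f
  +\frac1{4\pi i}\int_{(1/2)}\sum_\fa I_\fa(1-w)E_\fa(\cdot,w)\,dw.
\]

Write $\zeta^*(w)=\pi^{-w/2}\Gamma(\frac w2)\zeta(w)$ and
$\zeta_K^*(w)=\pi^{-w}\Gamma(w)\zeta_K(w)=\zeta_K^*(1-w)$. Solving~\eqref{eq:old},
\[
  \sum_\fa I_\fa(1-w)E_\fa(z,w)
  =\frac{16\,\zeta_K^*(w)^2}{(b_w+3)\zeta^*(2-2w)}
  \big[(b_w+1)E(z,w)-2E(z',w)\big].
\]
The coefficient of $\sqrt yK_{w-1/2}(\pi hy)e^{\pi ihx}$ in the bracket is
$2\sqrt2\,\tau_w^\sharp(h)/\zeta^*(2w)$. In the whole expression it is therefore
$\omega(w)\tau_w^\sharp(h)$. The non-constant Fourier coefficients of the residue
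are those of $2E_\infty(z,1)=\frac13[4E(z,1)-2E(z',1)]$, namely
$\frac{4\sqrt2}\pi\tau_1^\sharp(h)$.

The $h$-th Fourier coefficient of $V$ is
$y\sum_nr_2(n)r_2(n+h)e^{-\pi(2n+h)y}$. Multiply by $e^{-\pi hy}y^{s-2}$ and
integrate over $y>0$, using~\cite[6.621(3)]{GR} in the form
\begin{equation}\label{eq:bessel}
  \int_0^\infty e^{-u}K_{w-\frac12}(u)u^{s-\frac32}\,du
  =2^{\frac12-s}\sqrt\pi\,\Gamma(s)G(s,w).
\end{equation}
This gives~\eqref{eq:spectral}. The operation is an inner product with a
square-integrable Poincar\'e series, so Parseval's identity for $V-E_\psi$
justifies it and gives absolute convergence.
\end{proof}

\section{Positivity in the Discrete Spectrum}

Put $m_f=a_f(1)$. We show that $m_f$ determines $V_f$, that it is positive, and
that it is bounded on average. A superscript $(2)$ on an $L$-function means that
the Euler factor at $2$ is removed. For $p$ not dividing the level we use only
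the trivial bound $|\lambda_f(p)|<p^{1/2}+p^{-1/2}$.

\begin{lemma}\label{lem:local}
We have $m_f\ne0$, and there is $b\in[-3,3)$ such that, with $q=2^{1/2-v}$,
\begin{equation}\label{eq:Lf}
  L_f(v):=\frac1{m_f}\sum_{h\ge1}\frac{a_f(h)}{h^v}
  =\Big(1+\frac{q(1+q)}{2-bq+q^2}\Big)L^{(2)}(v,f).
\end{equation}
For $\Re v\ge2$,
\begin{equation}\label{eq:Lfbounds}
  0.29<|L_f(v)|<2.72,\qquad|\arg L_f(v)|<1.1.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be odd. If $n$ is odd, one of $n$ and $n+2h$ is $3$ modulo $4$, so
$r_2(n)r_2(n+2h)=0$. As $r_2(2n)=r_2(n)$, it follows that
$D_2(s;2h)=2^{-s}D_2(s;h)$. Insert this in~\eqref{eq:spectral}. The terms
containing $\tau_w^\sharp$ cancel, and we are left with
\[
  \sum_f\big(\sqrt2\,a_f(2)-a_f(1)\big)\lambda_f(h)G(s,s_f)=0.
\]
By Stirling's formula and the absolute convergence at $s=3$, this series
continues meromorphically to the left. Its residue at $s=\frac12+it$ gives a
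linear relation, valid for all odd $h$, among the $\lambda_f(h)$ with $t_f=t$.
Distinct systems of Hecke eigenvalues are linearly independent, so
$\sqrt2a_f(2)=a_f(1)$ for every $f$.

In level $1$ this forces $a_f=m_f\lambda_f^\sharp$, and~\eqref{eq:Lf} follows
from~\eqref{eq:sharpseries} with $b=\sqrt2\lambda_f(2)\in(-3,3)$. In level $2$ we
have $a_f(h)=m_f(-1)^{h+1}\lambda_f(h)$. Hence $\lambda_f(2)=-2^{-1/2}$ and
$L_f(v)=(1+q)L(v,f)$, which is~\eqref{eq:Lf} with $b=-3$. In both cases
$m_f\ne0$ because $V_f\ne0$.

Now let $\Re v\ge2$, so that $|q|\le2^{-3/2}$. The roots of $2-bq+q^2$ have
product $2$ and moduli in $[1,2]$. Therefore
\[
  \Big|\frac{q(1+q)}{2-bq+q^2}\Big|\le\frac{|q|(1+|q|)}{(1-|q|)(2-|q|)}<0.45.
\]
The Euler product gives
$|\log L^{(2)}(v,f)|\le\log\big(\zeta^{(2)}(\frac32)\zeta^{(2)}(\frac52)\big)<\log1.87$.
Since $\arcsin0.45+\log1.87<1.1$, the bounds~\eqref{eq:Lfbounds} follow.
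\end{proof}

\begin{lemma}\label{lem:positive}
We have $m_f>0$.
\end{lemma}

\begin{proof}
As in~\cite[Remark~4.4]{HKLW}, we regard $\vartheta$ as an Eisenstein series of
weight one. Let
\[
  F(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_\theta}
  \frac{\vartheta(z)}{\vartheta(\gamma z)}(\Im\gamma z)^{s-\frac12}.
\]
By Hecke~\cite{Hecke}, this continues to $s=\frac12$, where it is a holomorphic
modular form with the multiplier of $\vartheta$, and so a multiple of
$\vartheta$. Its constant term is
\[
  y^{s-\frac12}+\frac{\sqrt\pi\,\Gamma(s)L(2s-1,\chi)}
  {2\,\Gamma(s+\frac12)L(2s,\chi)}\,y^{\frac12-s},
\]
so $F(z,\frac12)=2\vartheta(z)$. Unfolding and~\eqref{eq:bessel} give
\[
  \int_{\Gamma_\theta\backslash\mathcal H}
  y\,\vartheta\,\overline{F(\cdot,\bar s)}\,V_f\,d\mu
  =\frac{2\sqrt\pi\,\Gamma(s+it_f)\Gamma(s-it_f)}{(2\pi)^s\,\Gamma(s+\frac12)}
  \sum_{n\ge1}\frac{r_2(n)a_f(n)}{n^s}.
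\]
The last series is $4m_fL^{(2)}(s,f)L^{(2)}(s,f\otimes\chi)/L(2s,\chi)$ times the
first factor in~\eqref{eq:Lf} at $v=s$. At $s=\frac12$ the left side is
$2\langle V,V_f\rangle=2\|V_f\|^2$. Thus
\[
  0<\|V_f\|^2=m_f\,\frac{8\sqrt2}{\cosh\pi t_f}\,\frac{5-b}{3-b}\,
  L^{(2)}(\hf,f)L^{(2)}(\hf,f\otimes\chi).
\]
Guo~\cite{Guo} proved that the central value is non-negative for every cuspidal
automorphic representation of $\mathrm{GL}_2$ with trivial central character.
This applies to $f$ and $f\otimes\chi$, whose local factors at $2$ and $\infty$
are positive at the central point. Hence $m_f>0$.
\end{proof}

\begin{proposition}\label{prop:mass}
Let $M(T)=\sum_{t_f\le T}m_f$. Then $M(T)\le\frac52T^2$ for $T\ge8$, and
$M(T)\gg T^2$ for large $T$.
\end{proposition}

\begin{proof}
Take $h=1$ and real $s\ge3$ in~\eqref{eq:spectral}:
\begin{equation}\label{eq:h1}
  \sum_fm_fG(s,s_f)+\frac1{4\pi}\int_{\mathbb R}\omega(\hf+it)G(s,\hf+it)\,dt
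  =\frac1{\sqrt2\,\pi}\Big(D_2(s;1)-\frac8{s-1}\Big).
\end{equation}
Every term on the left is non-negative. Since $r_2(n)\le4n$ for $n\geq1$, we have
$0\le D_2(s;1)-4\le16\sum_{n\ge2}n^{2-s}$. So the right side is at most
$2\sqrt2/\pi$ for $s\ge65$, and it tends to $2\sqrt2/\pi$ as $s\to\infty$.

Next,
\[
  G(s,\hf+it)=\frac{\Gamma(s-\frac12)^2}{\Gamma(s)^2}
  \prod_{n\ge0}\Big(1+\frac{t^2}{(s-\frac12+n)^2}\Big)^{-1}.
\]
For a lower bound use the log-convexity of $\Gamma$ and
$\sum_n(s-\frac12+n)^{-2}\le(s-1)^{-1}$. For an upper bound keep only the
factors with $n\le s$. This gives
\[
  \frac{e^{-t^2/(s-1)}}{s-\frac12}\le G(s,\hf+it)\ll\frac1s\Big(1+\frac{t^2}s\Big)^{-2}.
\]
With $s=T^2+1$ we obtain $M(T)\le\frac{2\sqrt2e}\pi(T^2+\frac12)\le\frac52T^2$.

By~\eqref{eq:omega}, the integral in~\eqref{eq:h1} is $O(s^{-1/2+\epsilon})$. By
the bound just proved, the forms with $t_f>A\sqrt s$ contribute $O(A^{-2})$. For
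a large fixed $A$ it follows that $M(A\sqrt s)\gg s$.
\end{proof}

\section{Analytic Behavior of $D(s)$}\label{sec:D}

Put
\[
  \cG(s)=\frac{2^{3/2}\pi^{2s-2}}{\Gamma(s)\Gamma(s-1)},\qquad
  \cD(s)=\cG(s)\sum_f\frac{m_fL_f(\frac52-s)}{\cosh\pi t_f-\sin\pi s}.
\]

\begin{theorem}\label{thm:D}
In the strip $-\frac12<\sigma<2$ we have $D=H+\cD+\cC$, where the three terms are
meromorphic and have the following properties.
\begin{enumerate}
\item $H$ has polynomial growth. Its poles are simple and lie at
$\frac32,1,\frac12$, with residues $\cR(\frac32)/2\pi^2$, $-1$, $B/\sqrt\pi$.
\item The term of $\cD$ indexed by $f$ has only the simple poles $s_f$ and
$\bar s_f$, with residues $d_f$ and $\bar d_f$, where
\begin{equation}\label{eq:df}
  d_f=\frac{\cG(s_f)}{\pi i\sinh\pi t_f}\,m_fL_f(2-it_f),
  \qquad|d_f|\asymp m_ft_f.
\end{equation}
\item $\cC$ is holomorphic of polynomial growth in $\frac12\le\sigma\le\frac74$,
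and so is $\cC-k\cR/\Gamma$ in $-\frac14\le\sigma\le\frac12$.
\item $H(s),\cD(s)\ll|s|^{9/2}$ on $\sigma=-\frac14$, and
$\cC(s)\ll|s|^{2+\epsilon}$ on $\sigma=\frac12$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Let $(L,w)$ be either $(L_w,w)$ or
$(L_f,s_f)$. Then
\[
  (2/\pi)^v\,\Gamma\big(\tfrac{v+w-1/2}2\big)\Gamma\big(\tfrac{v-w+1/2}2\big)L(v)
\]
is invariant under $v\mapsto1-v$. For $L_w$ this follows
from~\eqref{eq:sharpseries}. For $L_f$ it follows from $V_f(i/y)=V_f(iy)$, which
also shows that $L_f$ is entire. By convexity, $L_f(v)$ is polynomially bounded
in $t_f$ and $|v|$ in vertical strips. With the duplication and reflection
formulas, the functional equation becomes
\begin{equation}\label{eq:FE}
  \frac{2\sqrt2\,\pi}{s-1}L(s-\tfrac32)G(s-1,w)
  =\cG(s)\frac{L(\frac52-s)}{\sin\pi w-\sin\pi s}.
\end{equation}
Summing~\eqref{eq:spectral} over $h$ therefore gives, for large $\sigma$,
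\[
  \frac{2Z(s-1)}{s-1}=N(s)+\cD(s)+J(s),
\]
where $N$ and $J$, written out below, come from the first and last terms
of~\eqref{eq:spectral}. In vertical strips we shall use
\begin{equation}\label{eq:sizes}
  \cG(s)\ll(1+|\tau|)^{2-2\sigma}e^{\pi|\tau|},\qquad
  |\sin\pi w-\sin\pi s|\gg\delta^2e^{\pi\max(|\tau|,|\Im w|)}.
\end{equation}
The second bound holds when $w$ and $1-w$ are at distance at least
$\delta\in(0,1)$ from $s+2\mathbb Z$.

\subsection{The Non-Spectral Part}

We have
\[
  N(s)=-\frac{4\sqrt2\,\cG(s)}{\pi\sin\pi s}\zeta(3-s)\zeta(2-s)(1-2^{s-2}+4^{s-2}).
\]
Its only pole in $-\frac12<\sigma<2$ is a simple pole at $s=1$ with residue $-2$.
On $\sigma=-\frac14$ it is $O(|s|^{5/2})$.

\subsection{The Discrete Spectral Part}

By Proposition~\ref{prop:mass}, the series $\cD$ converges locally uniformly away
from the poles of its terms. Part~(2) follows from~\eqref{eq:Lfbounds} and
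Stirling's formula. On $\sigma=-\frac14$,
\[
  \cD(s)\ll|s|^{\frac52}\sum_fm_fe^{-\pi\max(0,\,t_f-|\tau|)}\ll|s|^{\frac92}.
\]

\subsection{The Continuous Spectral Part}\label{sec:cont}

For $\sigma>-\frac32$ with $\sigma\ne\frac12,\frac32,\frac52$, define
\[
  J(s)=\frac1{4\pi i}\int_{(1/2)}\mathcal I(s,w)\,dw,\qquad
  \mathcal I(s,w)=\cG(s)\frac{\omega(w)L_w(\frac52-s)}{\sin\pi w-\sin\pi s}
  =\mathcal I(s,1-w).
\]
With $q=2^{s-2}$,
\begin{equation}\label{eq:Lw}
  L_w(\tfrac52-s)=\zeta(2-s+w)\zeta(3-s-w)\Big(1+\frac{1-b_w}2q+q^2\Big).
\end{equation}
The poles of $\mathcal I$ that can meet the contour are $w=s-j$ and $1-w=s-j$ for
$j=0,1,2$. There are none with $j>2$, as the left side of~\eqref{eq:FE} shows.
So $J$ is holomorphic off the three excluded lines.

Put $T_j(s)=-\Res_{w=s-j}\mathcal I(s,w)$. For $j=2,1,0$, the last factor
of~\eqref{eq:Lw} at $w=s-j$ equals $\frac12q(1+q)$, $\frac12(1+q)$,
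$\frac34+\frac12q-q^2$, respectively. The functional equations of $\zeta$ and
$\zeta_K$ then give
\begin{gather*}
  T_2(s)=\frac{4^{s-2}\pi^{2s-\frac92}\Gamma(s-\frac32)\Gamma(3-s)}
  {\Gamma(s)\Gamma(s-1)}\cR(3-s),\\
  T_1(s)=-\frac{\cR(s-1)}{s-1},\qquad T_0(s)=\frac{k(s)\cR(s)}{\Gamma(s)}.
\end{gather*}
The first two agree with the residual terms of~\cite[\S4.4]{HKLW}. Each $T_j$ is
holomorphic on the line $\sigma=j+\frac12$. At the real point of that line this
uses $\omega(\frac12)=0$.

Fix $\tau_0\in\mathbb R$ and let $\delta=c'/\log(|\tau_0|+3)$ with $c'$ small.
Push the parts of the contour with $|\Im w\mp\tau_0|\le1$ to the right by
$\delta$, and call the new integral $\tilde J(s)$. It is holomorphic in the disc
$|s-j-\frac12-i\tau_0|\le\delta/2$. By Cauchy's theorem and the symmetry of
$\mathcal I$, we have $J=\tilde J+\frac12T_j$ in the right half of the disc and
$J=\tilde J-\frac12T_j$ in the left half. Hence $J$ continues holomorphically
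from the right across $\sigma=j+\frac12$, and becomes $J+T_j$.

Let $\cC$ be the continuation of $J$ from $\frac12<\sigma<\frac32$. It equals
$J-T_1$ for $\frac32<\sigma<2$ and $J+T_0$ for $-\frac12<\sigma<\frac12$. Now
Proposition~\ref{prop:decomp} gives $D=H+\cD+\cC$ with
\[
  H(s)=\frac1{s-1}-2\pi\frac{1+4\zeta_K(s-2)}{s-2}+\frac{\pi^2}{s-3}+N(s)+T_2(s).
\]
Part~(1) can be read off from this, the poles at $\frac32$ and $\frac12$ coming
from $\Gamma(s-\frac32)$. On $\sigma=-\frac14$ we have
$\zeta_K(s-2)\ll|s|^{11/2}$ and $T_2(s)\ll|s|^3$, so $H(s)\ll|s|^{9/2}$.

The polynomial growth in~(3) follows from~\eqref{eq:omega} and~\eqref{eq:sizes},
applied to $\tilde J$ and $T_j$ inside the discs and to $J$ elsewhere. Finally,
let $\sigma=\frac12$ and $\tau_0=\tau$. Then $L_w(\frac52-s)\ll1$ on the deformed
contour, and the same estimates give
\[
  \cC(s)=\tilde J(s)+\hf T_0(s)
  \ll|s|^{1+\epsilon}\int|\omega(w)|e^{-\pi\max(0,\,|\Im w|-|\tau|)}|dw|
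  +|s|^{2+\epsilon}\ll|s|^{2+2\epsilon}.
\]
This completes the proof of Theorem~\ref{thm:D}.

\section{Second Moment Analysis}

Let $g$ be holomorphic in $-\frac14\le\sigma\le\frac74$ apart from a simple pole
of residue $1$ at $0$. Suppose that $g$ is real on the real axis and decays
rapidly as $|\tau|\to\infty$. Move the contour to $\sigma=\frac12$ for $\cC$, and
to $\sigma=-\frac14$ for $H$ and for each term of $\cD$. By Theorem~\ref{thm:D},
\begin{equation}\label{eq:shift}
\begin{split}
  \frac1{2\pi i}\int_{(7/4)}&D(s)g(s)X^s\,ds
  =\frac{\cR(\frac32)}{2\pi^2}g(\tfrac32)X^{\frac32}-g(1)X
  +\frac B{\sqrt\pi}g(\hf)X^{\frac12}\\
  &+2\Re\sum_fd_fg(s_f)X^{s_f}+\frac1{2\pi i}\int_{(1/2)}\cC(s)g(s)X^s\,ds\\
  &+O\Big(1+X^{-\frac14}\int_{(-1/4)}|s|^{\frac92}|g(s)|\,|ds|\Big),
\end{split}
\end{equation}
with an absolute implied constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g=\Gamma$, the left side of~\eqref{eq:shift} is
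$\int_1^\infty P_2(t)^2e^{-t/X}dt$, and the range $t<1$ contributes $O(1)$. Set
\[
  \Psi(u)=2\Re\sum_fd_f\Gamma(s_f)e^{it_fu},
\]
an absolutely convergent series. Moving the contour for $\cC-T_0$ to
$\sigma=-\frac14$, we find
\begin{equation}\label{eq:Estar}
  \cE^*(X)=\frac1{2\pi i}\int_{(1/2)}k(s)\cR(s)X^s\,ds+O(1).
\end{equation}
This is $o(X^{1/2})$ by the Riemann--Lebesgue lemma.

By Proposition~\ref{prop:mass}, infinitely many $f$ occur. Forms with the same
$t_f$ cannot cancel in $\Psi$, because $m_f\Re L_f(2-it_f)>0$ by
Lemmas~\ref{lem:local} and~\ref{lem:positive}. So $\Psi$ is not constant.

The least spectral parameters of even newforms of levels $1$ and $2$ are
$13.77\ldots$ and $8.92\ldots$. These values, and the completeness of the lists
below them, are rigorously established; see~\cite{BSV,SH,LMFDB}. Hence
$t_f>t_0:=8.9$. By~\eqref{eq:df} and~\eqref{eq:Lfbounds},
\[
  2|d_f\Gamma(s_f)|=\Big(\frac2\pi\Big)^{\frac52}
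  \frac{\sqrt{(\frac14+t_f^2)\cosh\pi t_f}}{\sinh\pi t_f}\,m_f|L_f(2-it_f)|
  \le\tfrac54m_ft_fe^{-\pi t_f/2}.
\]
Partial summation with $M(T)\le\frac52T^2$ gives
\[
  \sup|\Psi|\le\frac{25}8\Big(t_0^3e^{-\pi t_0/2}
  +2\int_{t_0}^\infty T^2e^{-\pi T/2}\,dT\Big)
  <\frac{25}8\cdot822\cdot8.5\cdot10^{-7}<0.0022.
\]
As $\cR(\frac52)=21.23\ldots$, we have $B=0.0181\ldots$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
In $-\frac14\le\sigma\le\frac12$ the function $k$ is holomorphic and
$k(s)\ll(2+|\tau|)^{O(1)}e^{-\pi|\tau|/2}$. It has no zeros there, since
$12+2^{s+1}-4^s$ vanishes only when $2^s=1\pm\sqrt{13}$.

By~\cite[Theorem~9.7]{Titchmarsh}, for $n\geq 1$ there are heights $U_n$ with
$0<U_n-2\pi n/\log2<\frac12$ and $|\zeta(\sigma+2iU_n)|\ge U_n^{-O(1)}$ for
$-1\le\sigma\le2$. Move the contour in~\eqref{eq:Estar} to $\sigma=-\frac14$
through the heights $\pm U_n$. Besides the points $\rho/2$, we cross only the
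simple poles of $(1+2^{-s})^{-1}$. These lie on $\sigma=0$ and contribute $O(1)$
in total. This proves the explicit formula.

For the upper bound we may assume $\delta:=1/\log X<\frac12-\beta$, since the
case $\beta=\frac12$ is covered by Theorem~\ref{thm:main}. Put $U_0=0$ and
$\ell_n=\log(n+3)$. There are $O(\ell_n)$ zeros with ordinate within $1$ of
$[2U_n,2U_{n+1}]$. Choose $\sigma_n\in(\beta,\beta+\delta)$ with
$|2\sigma_n-\Re\rho|\gg\delta/\ell_n$ for all of them. We have
\[
  \log|\zeta(2s)|=\sum_{|\Im\rho-2\tau|\le1}\log|2s-\rho|+O(\log(|\tau|+3))
\]
away from the pole, by~\cite[Theorem~9.6(B)]{Titchmarsh}. So
$1/\zeta(2s)\ll(\ell_n\log X)^{O(\ell_n)}$ on the segment $\sigma=\sigma_n$,
$U_n\le\tau\le U_{n+1}$. Join these segments horizontally, reflect in the real
axis, and move the contour in~\eqref{eq:Estar} to the resulting path. No pole is
crossed, and
\[
  \cE^*(X)\ll X^\beta\sum_{n\ge0}e^{-n}(n+3)^{O(\log\log X)}
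  \ll X^\beta(\log X)^{O(\log\log\log X)}.
\]

For the lower bounds, let $\sigma>\frac12$. By~\eqref{eq:Estar}, the transform
$\int_1^\infty\cE^*(X)X^{-s-1}dX$ differs from
\[
  \frac1{2\pi i}\int_{(1/2)}\frac{k(w)\cR(w)}{s-w}\,dw
\]
by a function holomorphic in $\sigma>0$. This Cauchy integral continues across
$\sigma=\frac12$ and acquires the term $k(s)\cR(s)$. So the poles of the
transform in $\sigma>0$ are exactly those of $\cR$ in $0<\sigma<\frac12$, with
the same orders. None of them is real. The $\Omega_\pm$ statement now follows
from Landau's oscillation theorem (see the proof of~\cite[Theorem~1]{LD}).

Finally, $\zeta(2s)$ has $\gg T\log T$ zeros on $\sigma=\frac14$ up to height
$T$ by Selberg's theorem, while $\zeta_K(s)$ has $O(T)$ zeros there by the
Bohr--Landau theorem. Hence $\cR$ has poles on this line.
\end{proof}

\section{Estimates for Riesz Means}

In this section we prove Theorem~\ref{thm:riesz}. For $\kappa>0$ let
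$W(x)=\max(1-e^x,0)^\kappa$ and
\[
  g(s)=\int_{\mathbb R}W(x)e^{sx}\,dx=\frac{\Gamma(s)\Gamma(\kappa+1)}{\Gamma(s+\kappa+1)}.
\]
Note that $Q_\kappa(X)=\int_0^\infty W(\log\frac tX)\,dQ_0(t)$.

\begin{proof}[Proof of part \textup{(1)}]
Fix an integer $\ell>\kappa$ and a real $\phi\in C_c^\infty(-1,1)$ with integral
$1$ whose moments of orders $1,\dots,\ell-1$ vanish. Let $T=X^{1/4}$ and
$W_T(x)=\int W(x+v/T)\phi(v)\,dv$. Then
\[
  \int_{\mathbb R}|W'(x)-W_T'(x)|\,dx\ll T^{-\kappa}.
\]
On $|x|\le2/T$ this follows by bounding the two terms separately. On $x<-2/T$ it
follows from Taylor's theorem, since $W^{(\ell+1)}(x)\ll|x|^{\kappa-\ell-1}$.
By~\eqref{eq:sharp} and integration by parts, replacing $W$ by $W_T$ changes
$Q_\kappa(X)$ by $O(X^{1+\epsilon}T^{-\kappa})$.

Apply~\eqref{eq:shift} to the transform of $W_T$. This is
$g_T(s)=g(s)\int\phi(v)e^{-sv/T}dv$, which away from $0$ is
$O_A\big(|s|^{-1-\kappa}(1+|s|/T)^{-A}\big)$. The first two terms
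of~\eqref{eq:shift} are exactly those subtracted in $dQ_0$. Therefore
\begin{align*}
  Q_\kappa(X)&\ll X^{1+\epsilon}T^{-\kappa}+X^{-\frac14}T^{\frac92-\kappa+\epsilon}\\
  &\quad+X^{\frac12}\Big(1+\sum_f\frac{m_ft_f^{-\kappa}}{(1+t_f/T)^A}
  +\int_1^\infty\frac{\tau^{1-\kappa+\epsilon}}{(1+\tau/T)^A}\,d\tau\Big).
\end{align*}
The first line is $O(X^{1-\kappa/4+\epsilon})$. By Proposition~\ref{prop:mass},
the bracket is $O(1)$ for $\kappa>2$ and $O(T^{2-\kappa+\epsilon})$ for
$\kappa\le2$. Since $X^{1/2}T^{2-\kappa}=X^{1-\kappa/4}$, part~(1) follows.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
We use a theorem of Ingham~\cite[Theorem~1]{Ingham}. Suppose that a real function
on $[0,\infty)$ is bounded by $C$, and that its Laplace transform continues
across the imaginary axis with only simple poles $i\gamma_n$ there, of residues
$\alpha_n$. Then
$|\sum_{|\gamma_n|<T}(1-|\gamma_n|/T)\alpha_ne^{i\gamma_nu}|\le C$ for all $T>0$
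and $u\in\mathbb R$.

Assume that $e^{-u/2}Q_\kappa(e^u)$ is bounded. Its Laplace transform at
$s-\frac12$ differs from $D(s)g(s)$ by a function holomorphic on
$\sigma=\frac12$, so the theorem applies. Use it at height $4T$, and convolve in
$u$ with a modulated Fej\'er kernel, which has $L^1$ norm $1$. For large $T$,
$t_1\in[T,2T]$, and $0<\delta<1$, we get
\[
  \sum_{|t_f-t_1|<\delta\sqrt T}\Big(1-\frac{t_f}{4T}\Big)
  \Big(1-\frac{|t_f-t_1|}{\delta\sqrt T}\Big)d_fg(s_f)e^{it_fu}\ll1
\]
uniformly in $u$.

By~\eqref{eq:df} and Stirling's formula,
$d_fg(s_f)=m_fL_f(2-it_f)\xi(t_f)$, where $|\xi(t)|\asymp t^{-\kappa}$ and
$(\arg\xi)''(t)\ll1/t$. Take $u=-(\arg\xi)'(t_1)$. For a small fixed $\delta$,
the argument of $\xi(t)e^{itu}$ stays within $0.4$ of its value at $t_1$
throughout the sum. By~\eqref{eq:Lfbounds} and Lemma~\ref{lem:positive}, all
terms then lie within the angle $1.5<\frac\pi2$ of a fixed ray. Hence
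\[
  \sum_{|t_f-t_1|\le\frac12\delta\sqrt T}m_f\ll T^\kappa.
\]
Summing over such intervals gives $M(T)\ll T^{\kappa+1/2}$. Thus
$\kappa\ge\frac32$ by Proposition~\ref{prop:mass}.

If the distinct $t_f$ are linearly independent, Kronecker's theorem lets us
align the phases of all positive frequencies in Ingham's sum. Forms with equal
$t_f$ do not cancel, by~\eqref{eq:Lfbounds}. So $\sum_fm_ft_f^{-\kappa}$
converges, and Proposition~\ref{prop:mass} forces $\kappa>2$.
\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
We use Dirichlet's approximation theorem, as in Hardy's classical
$\Omega$-results. Suppose that $Q_0(X)\ll X$, and let $Y(u)=u^{-1/2}P_2(u^2)$.
Then $\int_{U-1}^UY(u)^2du\ll1$. For $\phi\in C_c^\infty(-1,0)$, the truncated
Voronoi formula~\cite[(1.9)]{Ivic01} shows that, as $U\to\infty$,
\[
  -\pi\int Y(U+v)\phi(v)\,dv
  =\sum_{n\ge1}\frac{r_2(n)}{n^{3/4}}
  \int\cos\big(2\pi\sqrt n(U+v)+\tfrac\pi4\big)\phi(v)\,dv+o(1).
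\]
The series converges absolutely and uniformly in $U$. Call its value at $U=0$
$\Lambda(\phi)$. There is a sequence $U\to\infty$ along which
$e^{2\pi i\sqrt nU}\to1$ for every $n$, so $\Lambda(\phi)\ll\|\phi\|_2$ uniformly
in $\phi$.

Take a non-zero $\phi_0\ge0$ supported in $(-1,-\frac12)$, and let
$\phi_j(v)=2^{j/2}\phi_0(2^jv)$. Partial summation with
$S_2(t)=\pi t+O(\sqrt t)$ shows that, as $j\to\infty$,
\[
  \Lambda(\phi_j)\to2\pi\int_0^\infty y^{-\frac12}
  \int\cos(2\pi yv+\tfrac\pi4)\phi_0(v)\,dv\,dy
  =2\pi\int\frac{\phi_0(v)}{\sqrt{2|v|}}\,dv>0.
\]
Thus $\Lambda(\phi_1+\dots+\phi_n)\gg n$ for large $n$. The supports are
disjoint, so $\|\phi_1+\dots+\phi_n\|_2\ll\sqrt n$. This is a contradiction.
\end{proof}

\section{The Divisor Problem}

We now prove Theorem~\ref{thm:divisor}. Let
$D_\Delta(s)=\int_1^\infty\Delta(t)^2t^{-s}dt$. By~\eqref{eq:ivic}, it continues
meromorphically to $\sigma>\frac23$. We show below that it has polynomial growth
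on $\sigma=\frac34$, so Mellin inversion gives
\begin{equation}\label{eq:Edelta}
  \cE_\Delta(X)=\frac1{2\pi i}\int_{(3/4)}D_\Delta(s)\Gamma(s)X^s\,ds+O(1).
\end{equation}
Call a meromorphic function on $\sigma>0$ \emph{negligible} if it is holomorphic
in $0<\sigma<1$ and has polynomial growth in closed substrips of that strip.
Such a function contributes $O(X^\epsilon)$ to~\eqref{eq:Edelta}.

\subsection{Decomposition}

Expanding the square as in Proposition~\ref{prop:decomp}, we see that $D_\Delta$
equals $\frac2{s-1}\sum_{n<m}d(n)d(m)m^{1-s}$ up to negligible terms. These
include the diagonal, which involves $\zeta(s-1)^4/\zeta(2s-2)$.

Fix a smooth $\eta$ with $\eta(x)=0$ for $x\le1$ and $\eta(x)=1$ for $x\ge2$. We
can write $1-\eta(\frac n{m-n})=\varpi(\frac nm)$, where $\varpi$ is smooth,
equals $1$ near $0$, and vanishes beyond $\frac23$. With this weight the double
sum is
\[
  \frac1{2\pi i}\int_{(2)}\tilde\varpi(u)\zeta(u)^2\zeta(s-1-u)^2\,du,
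\]
where $\tilde\varpi$ is the Mellin transform. Moving to $\Re u=-3$ shows that this
is negligible. With $W_s(x)=\eta(x)(1+x)^{-s}$, what remains is
\begin{equation}\label{eq:remaining}
  \frac2{s-1}\sum_{h\ge1}h^{1-s}\sum_{n\ge1}d(n)d(n+h)W_{s-1}(n/h).
\end{equation}

\subsection{Spectral Expansion}

Define
\begin{gather*}
  \cQ_w(x)=\frac{\Gamma(w)^2}{\Gamma(2w)}x^{-w}\,{}_2F_1(w,w;2w;-1/x),\qquad
  \omega_\Delta(w)=\frac{\zeta(w)^2\zeta(1-w)^2}{\zeta(2w)\zeta(2-2w)},\\
  \cK_w=\tfrac14(1+\sec\pi w)\cQ_w+\tfrac14(1-\sec\pi w)\cQ_{1-w},\qquad
  \Theta(w;W)=\int_0^\infty W\cK_w\,dx.
\end{gather*}
Motohashi~\cite[Theorem~3]{Motohashi94} proved that for
$W\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:moto}
\begin{split}
  \sum_{n\ge1}&d(n)d(n+h)W(n/h)=\int_0^\infty m(x;h)W(x)\,dx
  +\sqrt h\sum_\varphi c_\varphi\lambda_\varphi(h)\int_0^\infty W\cQ_{k_\varphi}\,dx\\
  &+\sqrt h\sum_j\alpha_jL(\hf,u_j)^2\lambda_j(h)\Theta(\hf+it_j;W)
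  +\frac{\sqrt h}{\pi i}\int_{(1/2)}\omega_\Delta(w)\tau_w(h)\Theta(w;W)\,dw.
\end{split}
\end{equation}
Here $m(x;h)$ is the sum over $d\mid h$ of $d$ times a fixed polynomial in
$\log x$, $\log(1+x)$, $\log h$, and $\log d$. The $\varphi$ are the holomorphic
Hecke cusp forms of level $1$, of weights $2k_\varphi\ge12$, and the $u_j$ are the
even Hecke--Maass cusp forms of level $1$. The coefficients $c_\varphi$ and
$\alpha_j>0$ grow at most polynomially in $k_\varphi$ and $t_j$.

The $\cQ_w$ are Legendre functions, and they satisfy
\begin{gather*}
  \cQ_w(x)=\int_0^1\frac{(u(1-u))^{w-1}}{(x+u)^w}\,du\qquad(\Re w>0),\\
  w\cQ_{w+1}-(2w-1)(1+2x)\cQ_w+(w-1)\cQ_{w-1}=0.
\end{gather*}
The recurrence shows that $\cQ_w=\cQ_{1-w}$ for $w\in\frac12+\mathbb Z$, so $\cK_w$
is holomorphic for $w\notin\mathbb Z$. The two formulas, with the maximum
principle near half-integers, give $\cK_w(x)\ll x^{|\Re w-1/2|-1/2+\epsilon}$ for
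$x\ge1$, uniformly in vertical strips away from the integers.

The symmetric operator $\mathcal L=\frac d{dx}x(1+x)\frac d{dx}$ satisfies
$\mathcal L\cK_w=w(w-1)\cK_w$. Integrating by parts with $\mathcal L$ shows that
$\Theta(w;W)$ decays rapidly in $w$. A dyadic partition of unity then
extends~\eqref{eq:moto} to $W_{s-1}$ for large $\sigma$. Moreover
$\mathcal LW_s=s(s-1)W_s-s^2W_{s+1}+U_s$ with $U_s$ supported in $[1,2]$, so
\begin{equation}\label{eq:recursion}
  (s-w)(s+w-1)\Theta(w;W_s)=s^2\Theta(w;W_{s+1})-\Theta(w;U_s).
\end{equation}
Iterate this. For $s$ and $w$ in given vertical strips, with $w$ away from the
integers, and for $n$ large enough, the function
\begin{equation}\label{eq:cleared}
  \Theta(w;W_{s-1})\prod_{l=-1}^n(s+l-w)(s+l+w-1)
\end{equation}
is holomorphic and is $\ll_A(2+|s|)^{O_A(1)}(1+|w|)^{-A}$ for every $A$.

The coefficient of $x^{w-1}$ in the expansion of $\cK_w$ at infinity is
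\[
  c(w)=\tfrac14(1-\sec\pi w)\frac{\Gamma(1-w)^2}{\Gamma(2-2w)}.
\]
So for non-real $w$ the residue of $\Theta(w;W_s)$ at $s=w$ is $c(w)$.
By~\eqref{eq:recursion}, the residue of $\frac2{s-1}\Theta(w;W_{s-1})$ at $s=w$ is
$-c(w)$.

\subsection{Examination of Poles}

Insert~\eqref{eq:moto} in~\eqref{eq:remaining} and sum over $h$. The first term
gives derivatives of $\zeta(s-1)$ and $\zeta(s-2)$, multiplied by elementary
integrals with poles only at integers. It is negligible. So is the second term,
since $0<\cQ_k(x)\le4^{1-k}x^{-k}$ for $k\ge6$.

The Maass form $u_j$ contributes
$\frac2{s-1}\alpha_jL(\frac12,u_j)^2L(s-\frac32,u_j)\Theta(\frac12+it_j;W_{s-1})$.
In $0<\sigma<1$ its only possible poles are at $\frac12\pm it_j$, and the residue
at $\frac12+it_j$ is
\[
  -c(\hf+it_j)\,\alpha_jL(\hf,u_j)^2L(-1+it_j,u_j).
\]
By the functional equation, $L(-1+it_j,u_j)$ is $L(2-it_j,u_j)$ times a non-zero
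factor depending only on $t_j$. Also
$|\arg L(2-it_j,u_j)|\le\log(\zeta(\frac32)\zeta(\frac52))<\frac\pi2$, so forms
with equal $t_j$ cannot cancel. Some $L(\frac12,u_j)$ is non-zero
by~\cite{Motohashi92}. Shifting each term to $\sigma=\epsilon$
in~\eqref{eq:Edelta}, we obtain $X^{1/2}$ times a non-constant, absolutely
convergent trigonometric series in $\log X$, plus $O(X^\epsilon)$.

The continuous spectrum contributes
\[
  \frac1{4\pi i}\int_{(1/2)}\frac8{s-1}\,
  \omega_\Delta(w)\zeta(s-2+w)\zeta(s-1-w)\Theta(w;W_{s-1})\,dw.
\]
For $\sigma>0$, the poles meeting the contour are again $w=s-j$ and $1-w=s-j$
with $j=0,1,2$. The argument of \S\ref{sec:cont} applies, with polynomial growth
supplied by the bound for~\eqref{eq:cleared}. The residual terms are now
\begin{gather*}
  T_2(s)=\frac{8\,\zeta(s-2)^2\zeta(3-s)^2}{(s-1)\zeta(6-2s)}\Theta(s-2;W_{s-1}),\\
  T_1(s)=-\frac4{s-1}c(s-1)\zeta(2s-3)\omega_\Delta(s-1),\qquad
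  T_0(s)=\tfrac13c(s)\zeta(2s-2)\omega_\Delta(s).
\end{gather*}
At $w=s-2$ the factors in~\eqref{eq:cleared} are $(l+2)(2s+l-3)$. Hence $T_2$ is
negligible apart from at most a simple pole at $s=\frac12$, and the same is
visibly true of $T_1$. These terms only add a constant to the trigonometric
series, and we call the result $\Psi_\Delta$. As in~\eqref{eq:Estar},
\[
  \cE_\Delta(X)-\Psi_\Delta(\log X)X^{\frac12}
  =\frac1{2\pi i}\int_{(1/2)}T_0(s)\Gamma(s)X^s\,ds+O(X^\epsilon)=o(X^{\frac12}).
\]

In $0<\sigma<\frac12$, the function $T_0(s)$ is $\zeta(s)^4/\zeta(2s)$ times a
holomorphic function without zeros. Under the Riemann Hypothesis we may shift to
$\sigma=\frac14+\epsilon$, and the remainder is $O(X^{1/4+\epsilon})$.

Conversely, suppose that $\zeta$ has zeros with real part greater than
$\frac12$, and let $\rho$ be one of least positive ordinate. Then
$\zeta(\rho/2)\ne0$, for otherwise $1-\bar\rho/2$ would be such a zero with
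smaller ordinate. So $T_0$ has a pole at $\rho/2$. As in the proof of
Theorem~\ref{thm:zeros}, the remainder is $\Omega_\pm(X^{\Re\rho/2})$, and
$\Re\rho/2>\frac14$. This proves Theorem~\ref{thm:divisor}.

\begin{thebibliography}{HKLW21}

\bibitem[Alp26]{Alpoge} L.~Alp\"oge, Note announcing a proof of the Riemann
hypothesis, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem[BSV06]{BSV} A.~Booker, A.~Str\"ombergsson, and A.~Venkatesh, Effective
computation of Maass cusp forms, \emph{Int. Math. Res. Not.} (2006), Art. ID
71281.

\bibitem[CI00]{CI} J.~B. Conrey and H.~Iwaniec, The cubic moment of central
values of automorphic $L$-functions, \emph{Ann. of Math.} 151 (2000),
1175--1216.

\bibitem[GR07]{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of Integrals,
Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem[Guo96]{Guo} J.~Guo, On the positivity of the central critical values of
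automorphic $L$-functions for $\mathrm{GL}(2)$, \emph{Duke Math. J.} 83 (1996),
157--190.

\bibitem[Hec27]{Hecke} E.~Hecke, Theorie der Eisensteinschen Reihen h\"oherer
Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik, \emph{Abh. Math.
Sem. Hamburg} 5 (1927), 199--224.

\bibitem[HKLW21]{HKLW} T.~A. Hulse, C.~I. Kuan, D.~Lowry-Duda, and A.~Walker,
The Laplace transform of the second moment in the Gauss circle problem,
\emph{Algebra Number Theory} 15 (2021), 1--27; arXiv:1705.04771.

\bibitem[Hux85]{Huxley} M.~N. Huxley, Introduction to Kloostermania,
\emph{Banach Center Publ.} 17 (1985), 217--306.

\bibitem[Ing42]{Ingham} A.~E. Ingham, On two conjectures in the theory of
numbers, \emph{Amer. J. Math.} 64 (1942), 313--319.

\bibitem[Ivi96]{Ivic96} A.~Ivi\'c, The Laplace transform of the square in the
circle and divisor problems, \emph{Studia Sci. Math. Hungar.} 32 (1996),
181--205.

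\bibitem[Ivi01a]{Ivic01} A.~Ivi\'c, A note on the Laplace transform of the
square in the circle problem, \emph{Studia Sci. Math. Hungar.} 37 (2001),
391--399; arXiv:math/0312255.

\bibitem[Ivi01b]{IvicHecke} A.~Ivi\'c, On sums of Hecke series in short
intervals, \emph{J. Th\'eor. Nombres Bordeaux} 13 (2001), 453--468.

\bibitem[Ivi03]{IvicFourth} A.~Ivi\'c, The Laplace transform of the fourth
moment of the zeta-function, arXiv:math/0312180.

\bibitem[Iwa02]{Iwaniec} H.~Iwaniec, \emph{Spectral Methods of Automorphic
Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[K\'at65]{Katai} I.~K\'atai, The number of lattice points in a circle
(Russian), \emph{Ann. Univ. Sci. Budapest E\"otv\"os Sect. Math.} 8 (1965),
39--60.

\bibitem[LT95]{LT95} Y.-K. Lau and K.-M. Tsang, Mean square of the remainder
term in the Dirichlet divisor problem, \emph{J. Th\'eor. Nombres Bordeaux} 7
(1995), 75--92.

\bibitem[LT09]{LT09} Y.-K. Lau and K.-M. Tsang, On the mean square formula of
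the error term in the Dirichlet divisor problem, \emph{Math. Proc. Cambridge
Philos. Soc.} 146 (2009), 277--287.

\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and
modular forms database}, Maass forms of levels $1$ and $2$,
\url{https://www.lmfdb.org/ModularForm/GL2/Q/Maass/}.

\bibitem[LD19]{LD} D.~Lowry-Duda, Non-real poles and irregularity of
distribution, arXiv:1910.09969.

\bibitem[Mot92]{Motohashi92} Y.~Motohashi, Spectral mean values of Maass
waveform $L$-functions, \emph{J. Number Theory} 42 (1992), 258--284.

\bibitem[Mot94]{Motohashi94} Y.~Motohashi, The binary additive divisor problem,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 27 (1994), 529--572.

\bibitem[Now04]{Nowak} W.~G. Nowak, Lattice points in a circle: an improved
mean-square asymptotics, \emph{Acta Arith.} 113 (2004), 259--272.

\bibitem[Ope26]{OpenAI} OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free
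Half-Plane $\Re s>7/8$, preprint, 30 September 2026,
\url{https://github.com/openai/math}.

\bibitem[SH22]{SH} A.~Seymour-Howell, Rigorous computation of Maass cusp forms
of squarefree level, arXiv:2201.08760.

\bibitem[Tit86]{Titchmarsh} E.~C. Titchmarsh, \emph{The Theory of the Riemann
Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem[Zag81]{Zagier} D.~Zagier, The Rankin--Selberg method for automorphic
functions which are not of rapid decay, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA
Math.} 28 (1981), 415--437.

\end{thebibliography}

\end{document}
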